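# Classical Communication via a Noisy Einstein-Podolsky-Rosen Channel Alone: The Exact Capacity under Coherent Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srikanth argued that a "coherent reduction" in degenerate measurements would let an entangled photon pair carry a classical signal. This rule amounts to postselection, and standard quantum mechanics predicts no such signal. We determine how much information the rule would carry when the pairs are noisy and both observers apply it jointly to many pairs. For a two-qubit state whose normal form has correlations $\lambda_1\ge\lambda_2\ge|\lambda_3|\ge\lambda_1\lambda_2$, the capacity is exactly $\log_2(1+\lambda_1)$ bits per pair. A strong converse holds, and the optimal message length is fixed to within an additive constant. Within standard quantum mechanics, our results give the unassisted postselected classical capacity of every Markovian qubit channel. The proof rests on a new inequality between the overlap and the fidelity of multi-qubit channel outputs.

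## I. Introduction

If Einstein-Podolsky-Rosen (EPR) pairs could carry a message by themselves, how long could the message be? Srikanth [1] proposed that an ideal pair carries a binary signal when a degenerate measurement adds amplitudes rather than probabilities. Standard quantum mechanics excludes such a signal [2], and related interferometric proposals fail on detailed analysis [3]. The rule nevertheless defines a definite model, that of non-complete measurements [4], which is equivalent to postselection [5].

Some quantitative results are known. Bao, Bouland and Jordan [6] bounded from below the signalling capacity of one use of a non-unitary filter. Ji, Regula and Wilde [7] introduced postselected communication and found its capacity with unlimited entanglement or non-signalling assistance. A related problem for noisy closed timelike curves is solved in Ref. [8]. When the noisy pairs are the only resource, the relevant quantity is the *unassisted* postselected capacity. We know of no earlier determination of it, even for white noise. The additivity theorems for ordinary qubit channels [9,10] do not settle it, because a joint filter on all the outputs destroys the product structure of the channel. Here we determine this capacity for a class of states that includes all Markovian noise on one photon.

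Section II describes the protocol and states the result, and Section III proves it. Section IV explains its meaning in standard quantum mechanics and compares it with earlier bounds. Section V records what remains open.

## II. Experiment

In Ref. [1], Alice and Bob each hold a photon with two paths, $H$ and $V$. Alice's focal-plane detector is assigned the operator
$$(|H\rangle+|V\rangle)(\langle H|+\langle V|)=2|+\rangle\langle+|$$
as its only outcome. The detector therefore forces a qubit into $|+\rangle$, after which probabilities are normalized.

Such a detector implements any postselection. Given $0\le A\le I$, Alice applies the isometry
$$|\psi\rangle\mapsto\sqrt A\,|\psi\rangle|+\rangle+\sqrt{I-A}\,|\psi\rangle|-\rangle$$
and sends the added qubit to the detector. If the rule is a law of nature, Bob can do the same.

We therefore adopt the following model. The parties share $n$ copies of a two-qubit state $\rho$, and nothing else. A *code* for $M$ messages consists of positive operators $A_1,\dots,A_M$ on Alice's $n$ qubits and $B_1,\dots,B_M$ on Bob's. No completeness relation is imposed. Message $m$ is decoded correctly with probability
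$$p_m=\frac{K_{mm}}{\sum_k K_{mk}},\qquad K_{mk}={\rm tr}\left[\rho^{\otimes n}(A_m\otimes B_k)\right],\tag{1}$$
where the denominators are required to be nonzero. The capacity $C(\rho)$ is the supremum of the rates $\frac1n\log_2M$ at which $\min_m p_m\to1$ is possible.

Invertible local filters can be absorbed into the code, so we may bring $\rho$ to a normal form [11]. Write $[a,b,c]$ for the linear map on a qubit that fixes $I$ and multiplies the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ by $a,b,c$. There are two cases.

*The kernel of $\rho$ contains no product vector.* This includes all states of full rank. Then ${\rm tr}[\rho(X\otimes Y)]\ge c\,{\rm tr}X\,{\rm tr}Y$ for some $c>0$ and all $X,Y\ge0$. The left side therefore has a minimum over positive $X,Y$ of unit determinant. After filtering by $\sqrt X\otimes\sqrt Y$ at the minimum, stationarity makes both marginals proportional to $I$. Local rotations then give the Bell-diagonal form
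$$\rho=({\rm id}\otimes\Lambda)(\Phi),\qquad \Lambda=[\lambda_1,\lambda_2,\lambda_3],\qquad \lambda_1\ge\lambda_2\ge|\lambda_3|,\tag{2}$$
where $\Phi$ is the projector onto $(|00\rangle+|11\rangle)/\sqrt2$.

*The kernel contains a product vector.* This case is elementary. We show in Section III that $C=0$ if $\rho$ is a product state, and $C=1$ otherwise.

For the state (2), the protocol is simple. Alice forces her photons into a string of $\sigma_1$ eigenstates that spells a codeword. Bob measures $\sigma_1$ on each photon and forces the result to be some codeword. Our main result is that entangled encodings and joint filters cannot raise the rate of this protocol.

**Theorem.** *Let $\rho$ be equivalent under invertible local filters to the state (2), and put $N=(1+\lambda_1)^n$.*

*(a) For every $M$ that is a power of two, some code has $p_m\ge N/(N+M-1)$ for all $m$.*

*(b) If $|\lambda_3|\ge\lambda_1\lambda_2$, then every code satisfies*
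$$\sum_{m=1}^M p_m\le N.\tag{3}$$
*Consequently*
$$\boxed{C(\rho)=\log_2(1+\lambda_1).}\tag{4}$$

*(c) If $|\lambda_3|<\lambda_1\lambda_2$, then every code satisfies $\sum_mp_m\le(1+\lambda_*)^n$, where*
$$\lambda_*=\min\left\{1,\ \lambda_1\left(1+\sqrt{1-|\lambda_3|/(\lambda_1\lambda_2)}\right)\right\}.$$

In case (b), the average success probability at any rate $R>C$ is at most $2^{-n(R-C)}$. Moreover, let $M^*$ be the largest number of messages that can each be sent with error at most $\varepsilon\in(0,1)$. Then
$$\frac{\varepsilon N}{2(1-\varepsilon)}\le M^*\le\frac N{1-\varepsilon},$$
so that $\log_2M^*=nC+O(1)$.

## III. Derivation

### The code

Part (a) is the standard random linear code argument for error detection [12]. Let $M=2^j$, label the messages by $m\in\mathbb F_2^j$, and let $G$ be a binary $n\times j$ matrix. Take $A_m=B_m$ to be the projector onto the product of $\sigma_1$ eigenstates labelled by $Gm$. With $\gamma=(1-\lambda_1)/(1+\lambda_1)$, we have $K_{mk}\propto\gamma^{|G(m+k)|}$, where $|\cdot|$ is the Hamming weight. Hence, for every $m$,
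$$\frac1{p_m}=1+\sum_{u\ne0}\gamma^{|Gu|}.$$
For uniformly random $G$ and $u\neq0$, the string $Gu$ is uniform. Each term of the sum thus has mean $[(1+\gamma)/2]^n=1/N$. Some $G$ does at least as well as the mean, which proves (a).

### From codes to fidelities

For positive $D\times D$ matrices, not necessarily normalized, put
$$f(X,Y)=\|\sqrt X\sqrt Y\|_1,\qquad F=f^2.$$
We use the following standard properties [13].

1. $f(aa^\dagger,bb^\dagger)=\|b^\dagger a\|_1$, also for rectangular $a,b$.
2. $f(X+X',Y+Y')\ge f(X,Y)+f(X',Y')$.
3. $f$ is continuous, and does not decrease when one channel acts on both arguments.
4. ${\rm tr}\,XY\le F(X,Y)\le D\,{\rm tr}\,XY$. This is the comparison of the 2-norm and the 1-norm of $\sqrt X\sqrt Y$.

**Lemma 1.** *Suppose that $K_{mk}={\rm tr}\,X_mY_k$ for positive $2^n\times2^n$ matrices, and that ${\rm tr}\,X_mY_m\le\beta F(X_m,Y_m)$ for each $m$. Then $\sum_mp_m\le2^n\beta$.*

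*Proof.* Rescale each $X_m$ so that $\sum_kK_{mk}=p_m$. The hypothesis is preserved, and now $K_{mm}=p_m^2$. With $S=\sum_mp_m$, properties 2 and 4 give
$$S=\sum_m\sqrt{K_{mm}}\le\sqrt\beta\sum_mf(X_m,Y_m)\le\sqrt\beta\,f\Big(\sum_mX_m,\sum_kY_k\Big)\le\sqrt{2^n\beta S}.\qquad\blacksquare$$

We may always take $X_m=A_m$, $Y_k={\rm tr}_B[\rho^{\otimes n}(I\otimes B_k)]$ and $\beta=1$. Thus $\sum_mp_m\le2^n$ for every state.

This settles the elementary case of Section II. A product state has $\sum_mp_m=1$, so $C=0$. Suppose instead that $\rho$ is not a product state and annihilates $|11\rangle$. It then gives positive weight to both $|01\rangle$ and $|10\rangle$, since otherwise one marginal would be pure. Let Alice force $|0\rangle$ or $|1\rangle$, and let Bob use the operators $|1\rangle\langle1|$ and $\delta|0\rangle\langle0|$, respectively, for these two messages. The error per pair tends to zero with $\delta$, so $C=1$.

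To reach Eq. (3), we will divide the noise between Alice and Bob and show that the noise reduces $\beta$.

### A gain in fidelity from orthogonal terms

**Lemma 2.** *Let $X,Y,X_j,Y_j$ be positive, with $X_jY_j=0$ for each $j$. Then*
$$F\Big(X+\sum_jX_j,\ Y+\sum_jY_j\Big)\ge F(X,Y)+\sum_j\big[f(X_j,Y)+f(X,Y_j)\big]^2.\tag{5}$$

*Proof.* We first show that, for square blocks,
$$\left\|\begin{pmatrix}Z_0&Z_1\\Z_2&0\end{pmatrix}\right\|_1^2\ge\|Z_0\|_1^2+\big(\|Z_1\|_1+\|Z_2\|_1\big)^2.\tag{6}$$
This is a special case of the norm compression inequality proposed by Audenaert [14], and the argument is a completion in the manner of Parrott [15]. Choose unitaries with ${\rm tr}\,U_i^\dagger Z_i=\|Z_i\|_1$. The matrix
$$U=\begin{pmatrix}U_0&0\\0&U_2\end{pmatrix}\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}\begin{pmatrix}I&0\\0&U_0^\dagger U_1\end{pmatrix}$$
is unitary. Its trace pairing with the block matrix in Eq. (6) equals
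$$\cos\phi\,\|Z_0\|_1+\sin\phi\,(\|Z_1\|_1+\|Z_2\|_1).$$
Maximizing over $\phi$ proves Eq. (6).

Now put $c_j=f(X_j,Y)+f(X,Y_j)$. For $\theta\ge0$, apply property 1 with the block rows $a=(\sqrt{\theta X},\sqrt{X_j})$ and $b=(\sqrt{\theta Y},\sqrt{Y_j})$. The lower right block of $b^\dagger a$ is $\sqrt{Y_j}\sqrt{X_j}=0$. Hence Eq. (6) gives
$$F(\theta X+X_j,\ \theta Y+Y_j)\ge\theta^2F(X,Y)+\theta c_j^2.$$
Let $c^2=\sum_jc_j^2$. If $c=0$, Eq. (5) follows from property 2. Otherwise choose $\theta=\theta_j=c_j^2/c^2$, so that the right side becomes $\theta_j^2[F(X,Y)+c^2]$. Take square roots and sum over $j$, using property 2 and $\sum_j\theta_j=1$. $\blacksquare$

### The overlap-fidelity inequality

Fix $0<t\le v\le1$, and consider the channel
$$\mathcal T=[t,t,tv].$$
We treat one qubit at a time, with the others as an arbitrary finite-dimensional system $\mathcal K$. The proof of the next lemma builds up the noise in small steps, as in the semigroup method for hypercontractivity [16]. It also uses a balanced choice of basis, a device borrowed from King [9].

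**Lemma 3.** *Let $\mathcal C$ be a set of positive operators on $\mathbb C^2\otimes\mathcal K$ that is mapped into itself by every completely positive map on the qubit. Suppose that, for some $\beta>0$,*
$${\rm tr}\,XY\le\beta F(X,Y)\qquad\text{for all }X,Y\in\mathcal C.$$
*Then, with $\mathcal T$ acting on the qubit,*
$${\rm tr}[\mathcal T(X)\mathcal T(Y)]\le\frac{1+t^2}2\,\beta\,F(\mathcal TX,\mathcal TY)\qquad\text{for all }X,Y\in\mathcal C.$$

*Proof.* Define
$$O(X,Y)=\beta^{-1}{\rm tr}\,XY,\qquad W=2O-F.$$
By hypothesis, $O\le F$ on $\mathcal C$. We will show that the noise multiplies $W$ by $t^2$ or makes it smaller still.

Given an orthonormal basis of the qubit, put $e_{ij}=|i\rangle\langle j|\otimes I$, $\bar\imath=1-i$, and
$$o_{ij}=O(e_{ij}Xe_{ji},Y)=O(X,e_{ji}Ye_{ij})\ge0.$$
Their sum is
$$g=\sum_{i,j}o_{ij}=\beta^{-1}{\rm tr}\,X_{\mathcal K}Y_{\mathcal K},$$
where $X_{\mathcal K},Y_{\mathcal K}$ are the partial traces over the qubit. Thus $g$ is independent of the basis and is unchanged by channels on the qubit.

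Consider a map
$$\mathcal E(X)=sX+\sum_{i,j}w_{ij}\,e_{ij}Xe_{ji},\qquad s\geq 0,\quad w_{ij}=w_{\bar\imath\bar\jmath}\ge0.$$
Pair the $(i,j)$ term of $\mathcal E(X)$ with the $(\bar\imath,\bar\jmath)$ term of $\mathcal E(Y)$. These terms have orthogonal supports on the qubit, and both belong to $\mathcal C$. Lemma 2 and the inequality $F\ge O$ therefore give
$$F(\mathcal EX,\mathcal EY)\ge s^2F(X,Y)+s\sum_{i,j}w_{ij}\left(\sqrt{o_{ij}}+\sqrt{o_{\bar\jmath\bar\imath}}\right)^2.\tag{7}$$
Note that $o_{\bar\jmath\bar\imath}=o_{ij}$ when $i\ne j$. We apply Eq. (7) to two channels, with $0\le s\le1$ and $q=1-s$. Primes denote values after the channel has acted on both $X$ and $Y$.

*First channel.* The depolarizing channel $\mathcal D_s=[s,s,s]$ has $w_{ij}=q/2$ in every basis. The difference $o_{00}-o_{11}$ is a continuous function of the Bloch vector of $|0\rangle$, and it changes sign at the antipode. We may therefore choose a basis in which $o_{00}=o_{11}$. Equation (7) then gives
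$$F'\ge s^2F+2sq\,g.$$
Since $\mathcal D_s$ is self-adjoint and $\mathcal D_s^2=\mathcal D_{s^2}$,
$$O'=s^2O+\tfrac12(1-s^2)g.$$
Using $1-s^2=2sq+q^2$, we obtain $W'\le s^2W+q^2g$.

*Second channel.* In the eigenbasis of $\sigma_3$, take $w_{01}=w_{10}=q$ and $w_{00}=w_{11}=0$. This is the channel $\mathcal J_s=[s,s,2s-1]$. Equation (7) gives
$$F'\ge s^2F+4sq\,(o_{01}+o_{10}),$$
while direct expansion gives
$$O'=s^2O+2sq\,(o_{01}+o_{10})+q^2(o_{00}+o_{11}).$$
Hence, for both channels,
$$W'\le s^2W+2(1-s)^2g.\tag{8}$$

*Iteration.* Apply $\mathcal D_s$ a total of $k$ times with $s=(t/v)^{1/k}$, and then $\mathcal J_s$ a total of $k$ times with $s=v^{1/k}$. All intermediate operators lie in $\mathcal C$, and $g$ stays fixed. The composite channel is
$$\big[\,t,\ t,\ (t/v)(2v^{1/k}-1)^k\,\big],$$
which tends to $\mathcal T$ as $k\to\infty$. The factors $s^2$ in Eq. (8) multiply to $t^2$. The $2k$ error terms are each of order $k^{-2}$, so their total vanishes in the limit. By continuity,
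$$W(\mathcal TX,\mathcal TY)\le t^2W(X,Y)\le t^2F(X,Y)\le t^2F(\mathcal TX,\mathcal TY).$$
The second inequality uses $O\le F$, and the third is property 3. Substituting $W=2O-F$ on the left proves the lemma. $\blacksquare$

**Proposition.** *For all positive operators $A,B$ on $n$ qubits,*
$${\rm tr}\big[\mathcal T^{\otimes n}(A)\,\mathcal T^{\otimes n}(B)\big]\le\left(\frac{1+t^2}2\right)^nF\big(\mathcal T^{\otimes n}(A),\mathcal T^{\otimes n}(B)\big).\tag{9}$$

*Proof.* Let $\mathcal C_j$ be the image of the positive operators under $\mathcal T^{\otimes j}\otimes{\rm id}^{\otimes(n-j)}$. By property 4, $\mathcal C_0$ satisfies the hypothesis of Lemma 3 with $\beta=1$. Each $\mathcal C_j$ with $j<n$ is preserved by completely positive maps on qubit $j+1$. Applying Lemma 3 to that qubit passes from $\mathcal C_j$ to $\mathcal C_{j+1}$ and multiplies $\beta$ by $(1+t^2)/2$. $\blacksquare$

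The constant is optimal, with equality when $A=B$ is a product of $\sigma_1$ eigenstates.

### Completion of the proof

For the state (2),
$$K_{mk}=2^{-n}\,{\rm tr}\big[B_k\,\Lambda^{\otimes n}(A_m^T)\big].\tag{10}$$
We absorb the factor $2^{-n}$ and the transpose into $A_m$. The map $[1,1,-1]$ is $X\mapsto\sigma_1X^T\sigma_1$, so its $n$th tensor power preserves positivity. Absorbing this too if necessary, we may assume $\lambda_3\ge0$. The case $\lambda_1=0$ is a product state, so we also assume $\lambda_1>0$.

For (b), put $t=\sqrt{\lambda_1}$ and $v=\sqrt{\lambda_3/\lambda_2}$, with $v=1$ if $\lambda_2=0$. The condition $\lambda_1\lambda_2\le\lambda_3\le\lambda_2$ ensures that $t\le v\le1$. Then
$$\Lambda=\mathcal P\circ\mathcal T\circ\mathcal T,\qquad\mathcal P=[1,\ \lambda_2/\lambda_1,\ \lambda_2/\lambda_1],$$
where $\mathcal P$ is a dephasing channel. These maps are self-adjoint, so $K_{mk}={\rm tr}\,X_mY_k$ with
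$$X_m=\mathcal T^{\otimes n}(A_m),\qquad Y_k=\mathcal T^{\otimes n}\big(\mathcal P^{\otimes n}(B_k)\big).$$
By Eq. (9), Lemma 1 applies with $\beta=[(1+\lambda_1)/2]^n$. This proves Eq. (3), and together with (a) it proves Eq. (4).

For (c), put $\kappa=\lambda_3/(\lambda_1\lambda_2)$ and $r=1/(1+\sqrt{1-\kappa})$, so that $2r-1=\kappa r^2$. If $\lambda_1/r\ge1$, the claim is the general bound $2^n$. Otherwise,
$$\Lambda=\mathcal J_r\circ\big[\lambda_1/r,\ \lambda_2/r,\ \lambda_1\lambda_2/r^2\big].$$
Absorb the channel $\mathcal J_r^{\otimes n}$ into Bob's operators. The remaining factor satisfies the condition in (b), and its largest parameter is $\lambda_1/r=\lambda_*$. This completes the proof of the theorem. $\blacksquare$

## IV. Quantum mechanical picture

In standard quantum mechanics, the experiment of Ref. [1] has a null result. A lossless lens acts unitarily and cannot merge two orthogonal modes into one. The component $|-\rangle$ lands elsewhere in the focal plane, and its fringes at Bob's screen cancel those of $|+\rangle$. More generally, any complete measurement $\{E_a\}$ by Alice obeys
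$$\sum_a{\rm tr}_A[(E_a\otimes I)\rho]=\rho_B.$$
Equation (1) can be realized with real pairs only if Alice tells Bob which runs to keep.

The theorem also shows that the hypothetical signal would not be evidence of nonlocality. The classically correlated state with $\Lambda=[\lambda_1,0,0]$ has the same capacity as any entangled state in case (b) with the same $\lambda_1$.

The result has a direct meaning for ordinary communication. Let $\rho$ be the Choi state of a qubit channel $\mathcal N$. Equation (10) then holds with $\mathcal N$ in place of $\Lambda$. Rescaling the $A_m$ individually and the $B_k$ by a common factor does not affect Eq. (1). We may therefore regard the $A_m^T$ as input states and assume $\sum_kB_k\le I$. The remaining operator $I-\sum_kB_k$ is an inconclusive outcome, and $p_m$ is the success probability conditioned on a conclusive one. This is the task defined in Ref. [7], with no assistance. As there, the probability of a conclusive outcome is allowed to be small.

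Wolf and Cirac [17, Theorem 24] characterized the infinitesimally divisible qubit channels, which include all solutions of time-dependent Lindblad equations. When the normal form of such a channel is diagonal, it satisfies either $\lambda_2=0$ or $\lambda_3^2\ge\lambda_1\lambda_2\lambda_3>0$. Both alternatives imply the condition in (b). A channel with no diagonal normal form falls under the elementary case of Section II. We conclude:

**Corollary.** *For every infinitesimally divisible qubit channel, the unassisted postselected classical capacity is $\log_2(1+\lambda_1)$ if the normal form is diagonal. Otherwise it is $1$, unless the channel has a constant output, in which case it is $0$. The strong converse holds in all cases.*

For white noise, $\Lambda=[\lambda,\lambda,\lambda]$, we can compare this with earlier results. If only Alice postselects, the capacity is the ordinary one, $1-h(\frac{1-\lambda}2)$, where $h$ is the binary entropy [9]. The assisted capacity of Ref. [7] evaluates to $\log_2\frac{1+3\lambda}{1-\lambda}$, which is an upper bound on ours. It improves on the dimension bound of one bit only for $\lambda<1/5$. In bits per pair, the three formulas give:

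| $\lambda$ | Only Alice postselects [9] | Exact capacity, Eq. (4) | Upper bound from Ref. [7] or dimension |
|---|---|---|---|
| 0.1 | 0.007 | 0.138 | 0.531 |
| 0.5 | 0.189 | 0.585 | 1 |
| 0.9 | 0.714 | 0.926 | 1 |

For weak correlations, Bob's use of the rule changes the capacity from quadratic to linear in $\lambda$.

As a second example, take thermal relaxation with dephasing. Let $\pi_{ij}>0$ be the transition probabilities between the two levels, and let $\xi$ be the surviving fraction of the coherence. Put $a=\sqrt{\pi_{00}\pi_{11}}$ and $b=\sqrt{\pi_{01}\pi_{10}}$. Diagonal filters give the normal-form correlations $\xi/(a+b)$, twice, and $(a-b)/(a+b)$. The Markovian constraint $T_2\le2T_1$ reads $\xi^2\le a^2-b^2$, which implies the condition in (b). Hence
$$C=\log_2\left(1+\frac{\max\{\xi,\ a-b\}}{a+b}\right).$$

## V. Conclusion

Coherent reduction would turn Markovian-noisy EPR pairs into a communication line whose capacity is fixed by a single correlation coefficient. A classical linear code attains that capacity, and no joint quantum strategy exceeds it. In standard quantum mechanics the same formula is the limit on unassisted postselected communication.

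We have not determined the capacity when $|\lambda_3|<\lambda_1\lambda_2$. There the theorem gives
$$\log_2(1+\lambda_1)\le C\le\log_2(1+\lambda_*),$$
and these bounds differ by at most a factor of two. Whether the lower bound is always exact remains open, as does the corresponding problem for more than two paths per photon.
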